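\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
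\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Covariance operators of Volterra processes]{Covariance operators of infinite dimensional Volterra processes\\ -- Sharp conditions and applications --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benth and Harang constructed the covariance operator of a Hilbert-valued Volterra process as a two dimensional Young integral, for noise covariances of H\"older regularity $\alpha$ and kernels with a power singularity of order $\eta<\alpha$. We determine exactly which operator-valued kernels admit this construction, and exactly when the result has a prescribed H\"older regularity. For power singularities we reach the endpoint exponent $\alpha-\eta$, under fewer conditions on the kernel. We then prove that finite $\rho$-variation of the noise covariance gives finite $q$-variation of the Volterra covariance for $q>\rho\alpha/(\alpha-\eta)$. As an application, a finite dimensional Volterra process with independent components has a canonical rough path lift if $\eta<\alpha(1-\rho/2)$. For $\alpha\rho<1$, both conclusions can fail at equality.
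\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a centred Gaussian process in a separable Hilbert space $H$, and let $K(t,r)$, $r<t$, be bounded operators on $H$ which may blow up as $r\uparrow t$. The law of the Volterra process
\begin{equation}\label{eq:X}
X(t)=\int_0^tK(t,r)\,dW(r)
\end{equation}
is determined by its covariance operator, which is formally
\begin{equation}\label{eq:QX}
Q_X(t,t')=\int_0^t\int_0^{t'}K(t,r)\,d^2Q_W(r,r')\,K(t',r')^*.
\end{equation}
If $Q_W$ is not of bounded variation, as for a fractional Brownian motion with small Hurst index, this integral has to be constructed.

Benth and Harang \cite[Thm.~17]{BH} obtain \eqref{eq:QX} as a limit of double Riemann sums, using a two dimensional version of the Volterra sewing lemma of \cite{HT}. They assume that $Q_W$ lies in the class $\cQ_\alpha$ of functions whose rectangular increments are $\alpha$-H\"older in each variable. Their kernel is dominated by $(t-r)^{-\eta}$ with $\eta<\alpha$, and satisfies matching bounds on its increments in $t$, in $r$, and in both variables jointly. They deduce that $Q_X\in\cQ_\zeta$ for $\zeta<\alpha-\eta$ \cite[Prop.~20]{BH}.

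Our main result, Theorem \ref{thm:main}, replaces the hypotheses on the kernel by a necessary and sufficient condition, which has the form of Riemann's integrability criterion. For $g$ with values in $H$ and $I=[u,v]$, put
\begin{equation}\label{eq:osc}
\osc(g;I)=\iint_{u<r<r'<v}\frac{|g(r')-g(r)|}{(r'-r)^{2-\alpha}}\,dr\,dr'+|I|^{\alpha-1}\int_I|g(r)-g(u)|\,dr .
\end{equation}
The Riemann sums for $Q_X(t,t)$ converge for every $Q_W\in\cQ_\alpha$ if and only if
\[
\sup_{|f|\le1}\ \sum_{I\in\cP}\osc\big(K(t,\cdot)^*f;I\big)\longrightarrow0
\]
as the mesh of the partition $\cP$ of $[0,t]$ tends to zero. Nothing is assumed about $K$ in advance; even measurability is a consequence of the convergence. The same condition characterizes the existence of \eqref{eq:X}, both pathwise and in mean square. It allows jumps, critical singularities, and kernels that are nowhere continuous in operator norm. Theorem \ref{thm:holder} gives a necessary and sufficient condition for $Q_X\in\cQ_\zeta$. For the kernels of \cite{BH} with $\eta>0$ it yields the optimal exponent $\zeta=\alpha-\eta$, and their condition on joint increments is not needed.

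One motivation in \cite{BH} is the construction of a rough path above $X$. The criterion used there, $Q_X\in\cQ_\zeta$ with $\zeta>1/2$, requires $\alpha-\eta>1/2$, and in that regime Young integration already applies. The Gaussian theory of Friz and Victoir \cite{FV10} goes further, but it needs the two dimensional variation of $Q_X$. In Theorem \ref{thm:var} we show that if $Q_W\in\cQ_\alpha$ has finite $\rho$-variation, then $Q_X$ has finite $q$-variation for
\[
q>\frac{\rho\alpha}{\alpha-\eta}.
\]
Under the standard assumption of H\"older dominated $\rho$-variation, where $\alpha=1/(2\rho)$, this gives a canonical lift as soon as $\alpha-\eta>1/4$. Proposition \ref{prop:sharp} shows that both thresholds are optimal. Like the theorem of Friz and Victoir, the application to rough paths concerns finite dimensional processes with independent components. All other results hold for general $H$ and $K$.

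The integrals considered here go back to Young \cite{Young} and, in two variables, to Towghi \cite{Towghi}. Further sufficient conditions are given in \cite{Lim} for Volterra covariances, in \cite{DT,HT} for singular kernels, and in \cite{FS,Gupta} in Besov scales. The work closest to our criterion is that of Matsaev and Solomyak \cite{MS}. They modified the definition of the Stieltjes integral so that it pairs $\alpha$-H\"older functions with the Sobolev--Slobodeckij space $W^{1-\alpha,1}$, and showed that this pairing is a duality. Its description by Haar coefficients rests on Ciesielski's isomorphism \cite{Cie}; see also \cite{GIP,Bou}. We rely on these ideas throughout. Membership of $W^{1-\alpha,1}$ does not imply convergence of Riemann sums, however, and we have not found a characterization of this convergence in the literature, even for $H=\RR$. For the Riemann--Liouville kernel acting on paths, the endpoint exponent is a classical result of Hardy and Littlewood \cite{HL}.

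The threshold $1/4$ is familiar from fractional Brownian motion \cite{CQ}. Finite variation of the covariance is established in \cite{FGGR} under structural conditions on the covariance itself, and it is a hypothesis in the study \cite{CL} of Volterra processes driven by Brownian motion. We know of no earlier result that transfers it from a general noise to $X$.

\subsection{Outline of the article}
\begin{enumerate}
\item[Sec.~2] We introduce the space of integrands and prove the basic estimates.
\item[Sec.~3] We characterize the kernels for which the pathwise integral exists.
\item[Sec.~4] We prove the main theorem, and determine the H\"older regularity and the variation of the covariance operator.
\item[Sec.~5] We construct the rough path lift and discuss optimality.
\end{enumerate}
The counterexample behind the optimality statements is constructed in the appendix.

\subsection{Notation}
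We fix $T>0$ and $\alpha\in(0,1)$. The space $H$ is real, with norm $|\cdot|$, and $\|\cdot\|$ is the operator norm on $\cL(H)$. For $I=[u,v]\subset[0,T]$ we write $|I|=v-u$, $w(I)=w(v)-w(u)$, and $\one_I$ for the indicator of $[u,v)$. The $\alpha$-H\"older seminorm is $\|w\|_\alpha$, and $|\cP|$ is the mesh of a partition $\cP$. For $Q:[0,T]^2\to\cL(H)$ we put
\[
Q(I\times I')=Q(v,v')-Q(u,v')-Q(v,u')+Q(u,u'),\qquad
\|Q\|_{\cQ_\alpha}=\sup_{I,I'}\frac{\|Q(I\times I')\|}{(|I||I'|)^\alpha},
\]
and $\cQ_\alpha$ is the set where this seminorm is finite. The definition in \cite{BH} also controls the one-variable increments of $Q$. This makes no difference, since only rectangular increments enter \eqref{eq:QX} and $Q_X$ vanishes on the axes.

Gaussian processes are centred and $H$-valued, and $\xi$ is a standard normal variable. We set
\[
\la f,Q_W(s,t)f'\ra=\EE\big[\la W(s),f\ra\la W(t),f'\ra\big],\qquad
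\|W\|_{\alpha,2}=\sup_I\frac{\|W(I)\|_{L^2(\Omega;H)}}{|I|^\alpha},
\]
so that $\|Q_W\|_{\cQ_\alpha}\le\|W\|_{\alpha,2}^2$. The constants implicit in $\lesssim$ and $\asymp$ depend only on the exponents involved. Integrands defined on a subinterval of $[0,T]$ are extended by zero to $\RR$. References to \cite{BH} use the numbering of the arXiv version.

\section{Sobolev--Slobodeckij integrands in Hilbert spaces}

Let $\cS$ be the space of measurable $g:\RR\to H$, vanishing outside $[0,T]$, for which
\[
|g|_\cS=\iint_{r<r'}\frac{|g(r')-g(r)|}{(r'-r)^{2-\alpha}}\,dr\,dr'<\infty .
\]
We write $[g]_I$ for the same integral restricted to $I\times I$. If $g$ vanishes outside $I=[u,v]$, then
\begin{equation}\label{eq:supp}
|g|_\cS=[g]_I+\frac1{1-\alpha}\int_I|g(r)|\big((r-u)^{\alpha-1}+(v-r)^{\alpha-1}\big)dr\ \ge\ [g]_I+|I|^{\alpha-1}\|g\|_{L^1}.
\end{equation}
In particular $|f\one_I|_\cS\asymp|I|^\alpha|f|$ for $f\in H$, and $\cS$ embeds in $L^1$. By Fatou's lemma the norm is lower semicontinuous under a.e.\ convergence, and $\cS$ is complete. For an $\cL(H)$-valued function $k$ we write $k^*f=k(\cdot)^*f$ and
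\[
\|k\|_\cS=\sup_{|f|\le1}|k^*f|_\cS .
\]

For an interval $A$ and $j\ge0$, let $\Lambda_j(A)$ be the set of the $2^j$ dyadic subintervals of $A$ of generation $j$. If $D\in\Lambda_j(A)$ has halves $D_-,D_+$, put $e_D=\one_{D_-}-\one_{D_+}$. Let $\Lambda_{-1}(A)$ consist of one extra copy $D$ of $A$, with $e_D=\one_A$, and let $\Lambda(A)$ be the disjoint union of all levels. We omit $A$ when $A=[0,T]$. The Haar coefficients are $c_D(g)=|D|^{-1}\int ge_D$, and $c_D(k)\in\cL(H)$ is defined by $c_D(k)^*f=c_D(k^*f)$. The next lemma is known (compare \cite{Bou}).

\begin{lem}\label{lem:haar}
If $g\in L^1(\RR;H)$ vanishes outside $A\subset[0,T]$, then
\[
|g|_\cS\asymp\sum_{D\in\Lambda(A)}|D|^\alpha|c_D(g)|\asymp[g]_A+|A|^{\alpha-1}\|g\|_{L^1}.
\]
If these quantities are finite, $\sum_Dc_D(g)e_D$ converges absolutely to $g$ in $\cS$.
\end{lem}

\begin{proof}
On the levels $j\ge0$ we have $c_D(g)=2|D|^{-2}\iint_{D_-\times D_+}(g(r)-g(r'))\,dr\,dr'$. The squares $D_-\times D_+$ do not overlap, and $r'-r\le|D|$ on each of them. Hence the second quantity is at most twice the third. The third is at most the first by \eqref{eq:supp}. Finally $|c_D(g)e_D|_\cS\lesssim|D|^\alpha|c_D(g)|$, and the Haar series converges to $g$ in $L^1$. This bounds the first quantity by the second and proves the last claim.
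\end{proof}

For step functions $g=\sum g_I\one_I$ and $\tilde g=\sum\tilde g_{I'}\one_{I'}$, put
\[
B_Q(g,\tilde g)=\sum_{I,I'}\la g_I,Q(I\times I')\tilde g_{I'}\ra .
\]

\begin{lem}\label{lem:bounds}
For $H$-valued step functions $g,\tilde g$, an $\cL(H)$-valued step function $k=\sum k_I\one_I$, and a Gaussian process $W$,
\begin{align}
|B_Q(g,\tilde g)|&\lesssim\|Q\|_{\cQ_\alpha}|g|_\cS|\tilde g|_\cS,\label{eq:B}\\
\Big\|\sum k_IW(I)\Big\|_{L^2(\Omega;H)}&\lesssim\|k\|_\cS\|W\|_{\alpha,2}.\label{eq:L2}
\end{align}
In particular, taking $W=\xi w$, we have $|\sum k_Iw(I)|\lesssim\|k\|_\cS\|w\|_\alpha$.
\end{lem}

\begin{proof}
We may assume that the seminorms of $Q$ and $W$ are finite. Both sides of each inequality then depend continuously on the jump points. We may therefore take these points dyadic, so that all Haar expansions are finite. We have
\begin{equation}\label{eq:Bhaar}
B_Q(g,\tilde g)=\sum_{D,D'\in\Lambda}\la c_D(g),Q_{D,D'}c_{D'}(\tilde g)\ra,
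\end{equation}
where $Q_{D,D'}$ is a signed sum of at most four increments of $Q$ over subrectangles of $D\times D'$. Thus $\|Q_{D,D'}\|\le4\|Q\|_{\cQ_\alpha}(|D||D'|)^\alpha$, and \eqref{eq:B} follows from Lemma \ref{lem:haar}.

For \eqref{eq:L2} we compare Gaussian moments, as in the usual proof of the little Grothendieck theorem \cite{Pisier}. A centred Gaussian $Z\in H$ satisfies $\EE|Z|^4\le3(\EE|Z|^2)^2$, and so $\|Z\|_{L^2}\le\sqrt3\,\EE|Z|$ by H\"older's inequality. Write $Y=\sum k_IW(I)=\sum_Dc_D(k)W_D$, where $W_D=\int e_D\,dW$ has $L^2$-norm at most $2\|W\|_{\alpha,2}|D|^\alpha$. Each $c_D(k)^*Y$ is Gaussian. Therefore
\[
\EE|Y|^2=\sum_D\EE\la W_D,c_D(k)^*Y\ra\lesssim\|W\|_{\alpha,2}\,\EE\sum_D|D|^\alpha|c_D(k)^*Y|\lesssim\|W\|_{\alpha,2}\|k\|_\cS\,\EE|Y|,
\]
which gives \eqref{eq:L2}.
\end{proof}

Step functions are dense in $\cS$. Hence for $Q\in\cQ_\alpha$ the form $B_Q$ extends to $\cS\times\cS$, and \eqref{eq:Bhaar} remains valid. When $\|k\|_\cS$ and $\|\tilde k\|_\cS$ are finite, we define $\cJ(k,Q,\tilde k)\in\cL(H)$ by $\la f,\cJ(k,Q,\tilde k)f'\ra=B_Q(k^*f,\tilde k^*f')$. The map $\cJ$ is trilinear and
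\begin{equation}\label{eq:J}
\|\cJ(k,Q,\tilde k)\|\lesssim\|k\|_\cS\|Q\|_{\cQ_\alpha}\|\tilde k\|_\cS .
\end{equation}

For the necessity of our criterion we need to know that functions with disjoint supports cannot cancel in $\cS$ for all choices of signs, and that small scales suffice to detect this.

\begin{lem}\label{lem:signs}
There is $L=L(\alpha)\ge1$ with the following property. If $\cP$ is a partition of a subinterval of $[0,T]$ and $\varphi_I\in\cS$ vanishes outside $I$ for each $I\in\cP$, then
\[
\sum_{I\in\cP}|\varphi_I|_\cS\lesssim\max_{\sigma\in\{\pm1\}^\cP}\ \sum_{D\in\Lambda,\ |D|\le L|\cP|}|D|^\alpha\Big|c_D\Big(\sum_I\sigma_I\varphi_I\Big)\Big| .
\]
\end{lem}

\begin{proof}
Summing level by level and using \eqref{eq:supp}, we get, for any $L\ge1$,
\[
\sum_{|D|>L|I|}|D|^\alpha|c_D(\varphi_I)|\lesssim(L|I|)^{\alpha-1}\|\varphi_I\|_{L^1}\le L^{\alpha-1}|\varphi_I|_\cS .
\]
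By Lemma \ref{lem:haar} we can thus fix $L$ so large that $|\varphi_I|_\cS\lesssim\sum_{|D|\le L|I|}|D|^\alpha|c_D(\varphi_I)|$. A given $D$ overlaps at most $L+2$ intervals $I\in\cP$ with $L|I|\ge|D|$. Consequently
\[
\sum_I|\varphi_I|_\cS\lesssim\sum_{|D|\le L|\cP|}|D|^\alpha\max_I|c_D(\varphi_I)| .
\]
By Jensen's inequality, $\max_I|c_D(\varphi_I)|$ is at most the average of $|\sum_I\sigma_Ic_D(\varphi_I)|$ over all signs. The claim follows.
\end{proof}

\section{Pathwise Volterra integrals}

Let $[a,b]\subset[0,T]$ and $k:[a,b)\to\cL(H)$. The case to keep in mind is $k=K(\tau,\cdot)$ with $\tau\ge b$. For a partition $\cP$ of $[a,b]$ we write
\[
k_\cP=\sum_{I=[u,v]\in\cP}k(u)\one_I,\qquad S_\cP(w)=\sum_{I=[u,v]\in\cP}k(u)w(I),
\]
and we use the notation $g_\cP$ in the same way for $H$-valued $g$.

\begin{defn}\label{def:adm}
The function $k$ is \emph{$\alpha$-admissible} if $k^*f$ is Lebesgue measurable for every $f\in H$ and, with $\osc$ as in \eqref{eq:osc},
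\[
\cE_k(\delta):=\sup_{|f|\le1}\ \sup_{|\cP|\le\delta}\ \sum_{I\in\cP}\osc(k^*f;I)\longrightarrow0\qquad\text{as }\delta\downarrow0 .
\]
\end{defn}

Admissibility is inherited by restrictions to subintervals. By Lemma \ref{lem:haar},
\begin{equation}\label{eq:oscS}
\osc(g;I)\asymp|(g-g(u))\one_I|_\cS,\qquad\text{and hence}\qquad\|k-k_\cP\|_\cS\lesssim\cE_k(|\cP|).
\end{equation}
In particular $\|k\|_\cS<\infty$ for admissible $k$.

Our test paths are Faber--Schauder series. For $y\in\ell^\infty(\Lambda;H)$ put
\[
w_y(r)=\sum_{D\in\Lambda}|D|^\alpha c_D(\one_{[0,r]})\,y_D .
\]
Lemma \ref{lem:haar}, applied to indicators, gives $\|w_y\|_\alpha\lesssim\|y\|_\infty$. By linearity,
\begin{equation}\label{eq:test}
\la S_\cP(w_y),f\ra=\sum_{D\in\Lambda}|D|^\alpha\la y_D,c_D(k_\cP^*f)\ra .
\end{equation}

\begin{thm}\label{thm:path}
Let $k:[a,b)\to\cL(H)$ be any function. The sums $S_\cP(w)$ converge in $H$ as $|\cP|\to0$ for every $w\in\cC^\alpha([0,T],H)$ if and only if $k$ is $\alpha$-admissible.
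\end{thm}

\begin{proof}
If $k$ is admissible, the sums are Cauchy by \eqref{eq:oscS} and Lemma \ref{lem:bounds}. Assume conversely that they converge for every $w$, and fix $\varepsilon>0$.

We first obtain a uniform bound at small scales, by the Baire category argument familiar from Schur's theorem on $\ell^1$. The closed unit ball $U$ of $\ell^\infty(\Lambda;H)$ is completely metrizable in the product topology. Each map $y\mapsto w_y(r)$ is continuous on $U$, being a uniformly convergent series. The sets
\[
U_n=\big\{y\in U:\ |S_\cP(w_y)-S_{\cP'}(w_y)|\le\varepsilon\text{ whenever }|\cP|,|\cP'|\le1/n\big\}
\]
are therefore closed, and they cover $U$. So one of them has an interior point. This gives $n$, a finite set $\Lambda'\subset\Lambda$, and $y^0\in U$ supported in $\Lambda'$, such that $y^0+y\in U_n$ for all $y\in U$ vanishing on $\Lambda'$. Subtracting the case $y=0$, we get $|S_\cP(w_y)-S_{\cP'}(w_y)|\le2\varepsilon$ for these $y$.

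Let $\ell_0>0$ be smaller than the length of every $D\in\Lambda'$. Fix $f$ with $|f|\le1$ and put $g=k^*f$. In \eqref{eq:test}, take $y_D$ to be a unit vector in the direction of $c_D(g_\cP-g_{\cP'})$ if $|D|\le\ell_0$, and zero otherwise. We obtain
\begin{equation}\label{eq:tail}
\sum_{|D|\le\ell_0}|D|^\alpha|c_D(g_\cP-g_{\cP'})|\le2\varepsilon\qquad\text{for }|\cP|,|\cP'|\le1/n .
\end{equation}

Next we localize. Put $\delta=\min(1/n,\ell_0/L)$, which does not depend on $f$. Let $|\cP|\le\delta$, let $\cR$ refine $\cP$, and set $\varphi_I=(g_\cR-g(u))\one_I$ for $I=[u,v]\in\cP$. Given signs $\sigma$, let $\cP^\pm$ be the partition that agrees with $\cR$ on those $I$ with $\sigma_I=\pm1$ and with $\cP$ elsewhere. Then $\sum_I\sigma_I\varphi_I=g_{\cP^+}-g_{\cP^-}$. Lemma \ref{lem:signs} and \eqref{eq:tail} now give
\begin{equation}\label{eq:refine}
\sum_{I=[u,v]\in\cP}|(g_\cR-g(u))\one_I|_\cS\lesssim\varepsilon .
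\end{equation}
Since $\varepsilon$ is arbitrary, comparison with common refinements shows that $g_\cP$ converges in $\cS$, and hence in $L^1$, to some $\tilde g$ as $|\cP|\to0$.

We claim that $g=\tilde g$ almost everywhere. For $\theta>0$ let $E$ be the set of Lebesgue points $u\in[a,b)$ of $\tilde g$ with $|g(u)-\tilde g(u)|>\theta$, and let $m$ be its outer measure. For $u\in E$ and all sufficiently small $v-u>0$ we have $\int_u^v|g(u)-\tilde g(r)|\,dr\ge\theta(v-u)/2$. Vitali's covering theorem provides finitely many disjoint intervals of this kind, as short as we like, of total length at least $m/2$. Completing them to a partition, we find arbitrarily fine $\cP$ with $\|g_\cP-\tilde g\|_{L^1}\ge\theta m/4$. Hence $m=0$, which proves the claim. In particular $g$ is measurable.

Finally, in \eqref{eq:refine} let $\cR$ run through refinements of $\cP$ along which $g_\cR\to g$ almost everywhere. Fatou's lemma and \eqref{eq:oscS} give $\sum_I\osc(g;I)\lesssim\varepsilon$. This holds for all $|f|\le1$ and $|\cP|\le\delta$, so $k$ is admissible.
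\end{proof}

We denote the limit by $\int k\,dw$. The following lemma is a convenient way to check the criterion.

\begin{lem}\label{lem:bv}
Suppose that $\|k(r')-k(r)\|\le\mu((r,r'])<\infty$ for $a\le r<r'<b$, where $\mu$ is a Borel measure on $(a,b)$. Then, for $|f|\le1$,
\[
\osc(k^*f;[u,v])\lesssim\int_{(u,v)}(v-z)^\alpha\mu(dz),\qquad
\cE_k(\delta)\lesssim\int_{(a,b)}\min(\delta,b-z)^\alpha\mu(dz).
\]
\end{lem}

\begin{proof}
Insert the hypothesis in \eqref{eq:osc} and integrate in $z$ last. We have
\[
\iint_{r<z\le r'<v}(r'-r)^{\alpha-2}dr\,dr'=\frac{(v-z)^\alpha}{\alpha(1-\alpha)},\qquad (v-u)^{\alpha-1}(v-z)\le(v-z)^\alpha .
\]
This gives the first bound, and the second follows by summation.
\end{proof}

\begin{example}\label{ex:mono}
Let $\kappa\ge0$ be nondecreasing and right-continuous on $[0,t)$. Then $\kappa\,\mathrm{Id}$ is $\alpha$-admissible if and only if
\[
\int_0^t\kappa(r)(t-r)^{\alpha-1}dr<\infty .
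\]
Necessity follows from \eqref{eq:supp}. Sufficiency follows from Lemma \ref{lem:bv} with $\mu=d\kappa$, since the condition is equivalent to $\int(t-z)^\alpha d\kappa(z)<\infty$. For $p\ge0$, the critical kernel
\[
(t-r)^{-\alpha}\Big(1+\frac p\alpha+\log\frac T{t-r}\Big)^{-p}
\]
is thus admissible exactly when $p>1$.
\end{example}

\begin{example}
Let $H=L^2(0,T)$ and let $k(r)$ be multiplication by $\one_{[0,r]}$. Then $\|k(r')-k(r)\|=1$ whenever $r\ne r'$. On the other hand $|k(r')f-k(r)f|^2=\int_r^{r'}f^2$. For $\alpha>1/2$ the Cauchy--Schwarz inequality gives
\[
\cE_k(\delta)\le\int_0^\delta x^{\alpha-2}(Tx)^{1/2}dx+(T\delta^{2\alpha-1})^{1/2}\longrightarrow0 ,
\]
so $k$ is admissible.
\end{example}

We turn to kernels with a power singularity. For a kernel $K$ we always write $k_t=K(t,\cdot)\one_{[0,t]}$.

\begin{defn}\label{def:K}
For $\eta\in(0,1)$, let $\cK^\circ_\eta$ be the set of kernels for which there is $M$ such that, for $0\le r\le r'<t\le t'\le T$,
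\begin{gather*}
\|K(t,r)\|\le M(t-r)^{-\eta},\qquad\|K(t,r')-K(t,r)\|\le M(r'-r)(t-r')^{-1-\eta},\\
\|K(t',r)-K(t,r)\|\le M(t'-t)(t-r)^{-1-\eta}.
\end{gather*}
The least such $M$ is denoted by $\|K\|_\eta$.
\end{defn}

These are three of the four conditions defining the class $\cK_\eta$ in \cite[Def.~11]{BH}, so $\cK_\eta\subset\cK_\eta^\circ$. Kernels of order $0$ belong to $\cK^\circ_\eta$ for every $\eta>0$.

\begin{prop}\label{prop:K}
Let $0<\eta<\alpha$ and $\|K\|_\eta\le1$.
\begin{itemize}
\item[(i)] Each $k_t$ is $\alpha$-admissible on $[0,t)$, with $\cE_{k_t}(\delta)\lesssim\delta^{\alpha-\eta}$.
\item[(ii)] Let $I=[u,v]$ and $D\in\Lambda$, and put $\ell=|D|$, $m_I=\min(1,|I|/\ell)$ and $\omega_D(x)=(1+\dist(x,D)/\ell)^{-1-\eta}$. Then
\[
\|c_D(k_v-k_u)\|\lesssim\ell^{-\eta}m_I^{1-\eta}\big(\omega_D(u)+\omega_D(v)\big).
\]
\item[(iii)] $\|k_v-k_u\|_\cS\lesssim(v-u)^{\alpha-\eta}$.
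\end{itemize}
\end{prop}

\begin{proof}
Subdividing $[r,r']$ in the second condition of Definition \ref{def:K}, we see that Lemma \ref{lem:bv} applies to $k_t$ with $\mu(dz)=(t-z)^{-1-\eta}dz$. This gives (i).

For (ii), we first show that $\|c_D(k_t)\|\lesssim\ell^{-\eta}\omega_D(t)$ for all $t$. If $\dist(t,D)\le2\ell$, this follows from $\int_D\|k_t\|\lesssim\ell^{1-\eta}$. Otherwise $e_D$ has mean zero, and either $k_t$ vanishes on $D$ or it varies there by at most $\ell\dist(t,D)^{-1-\eta}$. This proves the bound, and with it (ii) for $|I|\ge\ell$.

Now let $|I|<\ell$. We have
\[
\int\|k_v-k_u\|\le\int_u^v(v-r)^{-\eta}dr+\int_0^\infty\min\big(2x^{-\eta},|I|x^{-1-\eta}\big)dx\lesssim|I|^{1-\eta},
\]
which settles the case $\dist(u,D)\le2\ell$. In the remaining case, either $D$ lies to the right of $v$ and the coefficient vanishes, or $D$ lies to the left of $u$ and
\[
\|c_D(k_v-k_u)\|\le|I|\dist(u,D)^{-1-\eta}\lesssim\ell^{-\eta}m_I\,\omega_D(u).
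\]

Since $\sum_{D\in\Lambda_j}\omega_D(x)\lesssim1$, part (ii) implies
\begin{equation}\label{eq:row}
\sum_{D\in\Lambda_j}\|c_D(k_v-k_u)\|\lesssim\ell^{-\eta}m_I^{1-\eta},
\end{equation}
where $\ell$ is the length at level $j$. Multiply by $\ell^\alpha$ and sum over $j$. As $0<\alpha-\eta<1-\eta$, the sum is $\lesssim|I|^{\alpha-\eta}$, and (iii) follows from Lemma \ref{lem:haar}.
\end{proof}

\section{Covariance operators of Gaussian Volterra processes}

\subsection{Existence of the covariance integral}
For $k$ on $[a,b)$, $\tilde k$ on $[a',b')$, and partitions $\cP,\cP'$ of the corresponding intervals, the sums considered in \cite{BH} are
\[
M_{\cP\times\cP'}(k,Q,\tilde k)=\sum_{I=[u,v]\in\cP}\ \sum_{I'=[u',v']\in\cP'}k(u)\,Q(I\times I')\,\tilde k(u')^*.
\]

\begin{thm}\label{thm:main}
For any function $k:[a,b)\to\cL(H)$ the following are equivalent.
\begin{itemize}
\item[(i)] $k$ is $\alpha$-admissible.
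\item[(ii)] For every $Q\in\cQ_\alpha$, the sums $M_{\cP\times\cP'}(k,Q,k)$ converge in operator norm as $|\cP|,|\cP'|\to0$.
\item[(iii)] The convergence in \textup{(ii)} holds for $Q=Q_W$, for every Gaussian process $W$ with $\|W\|_{\alpha,2}<\infty$.
\item[(iv)] For every such $W$, the sums $S_\cP(W)$ converge in $L^2(\Omega;H)$ as $|\cP|\to0$.
\end{itemize}
If $k$ and $\tilde k$ are $\alpha$-admissible and $Q\in\cQ_\alpha$, then $M_{\cP\times\cP'}(k,Q,\tilde k)$ converges to
\[
\int_a^b\int_{a'}^{b'}k(r)\,d^2Q(r,r')\,\tilde k(r')^*:=\cJ(k,Q,\tilde k).
\]
This integral is additive in both intervals and satisfies \eqref{eq:J}. For $|\cP|,|\cP'|\le\delta$,
\begin{equation}\label{eq:rate}
\|M_{\cP\times\cP'}(k,Q,\tilde k)-\cJ(k,Q,\tilde k)\|\lesssim\|Q\|_{\cQ_\alpha}\Big(\cE_k(\delta)\|\tilde k\|_\cS+\|k\|_\cS\,\cE_{\tilde k}(\delta)+\cE_k(\delta)\cE_{\tilde k}(\delta)\Big).
\end{equation}
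For $W$ as in \textup{(iii)}, the limits $\int k\,dW$ and $\int\tilde k\,dW$ are jointly Gaussian with cross-covariance $\cJ(k,Q_W,\tilde k)$, and the double sums converge in trace norm.
\end{thm}

\begin{proof}
Let $k,\tilde k$ be admissible. By definition $M_{\cP\times\cP'}(k,Q,\tilde k)=\cJ(k_\cP,Q,\tilde k_{\cP'})$. Thus \eqref{eq:rate} follows from trilinearity, \eqref{eq:J} and \eqref{eq:oscS}. In particular (i) implies (ii), which contains (iii). The integral over a subrectangle $I\times I'$ equals $\cJ(k\one_I,Q,\tilde k\one_{I'})$, so it is additive.

By \eqref{eq:L2} and \eqref{eq:oscS}, (i) also implies (iv). The sums for $k$ and $\tilde k$ are jointly Gaussian, with cross-covariance $M_{\cP\times\cP'}(k,Q_W,\tilde k)$. Joint Gaussianity is preserved under $L^2$-limits. The cross-covariance of two variables has trace norm at most the product of their $L^2$-norms, so the last assertion follows.

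It remains to deduce (i) from (iii) and from (iv). Let $w\in\cC^\alpha([0,T],H)$ and $W=\xi w$. Under (iv) the sums $S_\cP(w)$ clearly converge. Under (iii), note that $M_{\cP\times\cP'}=M_{\cP\times\cP'}(k,Q_W,k)$ is the operator $f\mapsto\la S_{\cP'}(w),f\ra S_\cP(w)$. Therefore
\[
|S_\cP(w)-S_{\cP'}(w)|^2=\|M_{\cP\times\cP}-M_{\cP\times\cP'}-M_{\cP'\times\cP}+M_{\cP'\times\cP'}\|\longrightarrow0 .
\]
In both cases Theorem \ref{thm:path} gives (i).
\end{proof}

\begin{rem}
By Proposition \ref{prop:K}, the theorem contains the existence statement of \cite[Thm.~17]{BH}, with the rate $\delta^{\alpha-\eta}$. The local estimates there are instances of \eqref{eq:J}. Indeed, for $s\le z<t\le\tau$ we have $(\tau-z)/(\tau-s)\ge(t-z)/(t-s)$. So for $\|K\|_\eta\le1$ and $\eta<\alpha$, Lemma \ref{lem:bv} gives
\[
\|(K(\tau,\cdot)-K(\tau,s))\one_{[s,t]}\|_\cS\lesssim\int_s^t\frac{(t-z)^\alpha}{(\tau-z)^{1+\eta}}\,dz\lesssim\frac{(t-s)^{1+\alpha}}{(\tau-s)^{1+\eta}} .
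\]
Together with \eqref{eq:J} this gives their estimate (i). Their estimates (ii)--(iv) concern $K(\tau_1,\cdot)-K(\tau_2,\cdot)$ with $\tau_1\ge\tau_2\ge t$. Under their fourth kernel condition, Lemma \ref{lem:bv} applies to this difference with a multiple of the density
\[
(\tau_1-\tau_2)^\theta(\tau_2-t)^{\zeta-\theta}(\tau_2-z)^{-1-\eta-\zeta},\qquad0\le\zeta\le\theta\le1,\quad\zeta<\alpha-\eta .
\]
The same computation, with $\eta+\zeta$ in place of $\eta$, gives the corresponding bounds.
\end{rem}

\subsection{H\"older regularity and stability}
Call $K$ $\alpha$-admissible if every $k_t$ is, and denote the integral \eqref{eq:QX} by $\cI(K,Q)(t,t')=\cJ(k_t,Q,k_{t'})$. For $I=[u,v]$ and $I'=[u',v']$ we have
\begin{equation}\label{eq:incr}
\cI(K,Q)(I\times I')=\cJ(k_v-k_u,Q,k_{v'}-k_{u'}).
\end{equation}

\begin{thm}\label{thm:holder}
Let $K$ be $\alpha$-admissible, let $\zeta\in(0,1]$, and put
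\[
N_\zeta(K)=\sup_{s<t}\frac{\|k_t-k_s\|_\cS}{(t-s)^\zeta}.
\]
Then $\cI(K,Q)\in\cQ_\zeta$ for all $Q\in\cQ_\alpha$ if and only if $N_\zeta(K)<\infty$, and
\[
\sup_{\|Q\|_{\cQ_\alpha}\le1}\|\cI(K,Q)\|_{\cQ_\zeta}\asymp N_\zeta(K)^2 .
\]
In this case, for every Gaussian $W$ with $\|W\|_{\alpha,2}<\infty$, the process \eqref{eq:X} is Gaussian with covariance $\cI(K,Q_W)$, and $\|X\|_{\zeta,2}\lesssim N_\zeta(K)\|W\|_{\alpha,2}$.
\end{thm}

\begin{proof}
Sufficiency and the upper bound follow from \eqref{eq:incr} and \eqref{eq:J}. The statements about $X$ follow from Theorem \ref{thm:main} and from \eqref{eq:L2}, by passing to the limit in the Riemann sums.

For the converse, put $x_y(t)=\int k_t\,dw_y$ for $y\in\ell^\infty(\Lambda;H)$. For $W=\xi w_y$ we have $\|Q_W\|_{\cQ_\alpha}\lesssim\|y\|_\infty^2$ and $\|\cI(K,Q_W)\|_{\cQ_\zeta}=\|x_y\|_\zeta^2$. Passing to the limit in \eqref{eq:test} and using Lemma \ref{lem:haar}, we get
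\[
\|k_t-k_s\|_\cS\asymp\sup_{\|y\|_\infty\le1}|x_y(t)-x_y(s)| .
\]
This gives the lower bound. If $\cI(K,\cdot)$ maps $\cQ_\alpha$ into $\cQ_\zeta$, the bounded operators $y\mapsto(x_y(t)-x_y(s))/(t-s)^\zeta$ are pointwise bounded. Then $N_\zeta(K)<\infty$ by the Banach--Steinhaus theorem.
\end{proof}

\begin{cor}\label{cor:endpoint}
Let $0<\eta<\alpha$. For $K\in\cK^\circ_\eta$ and $Q\in\cQ_\alpha$,
\[
\|\cI(K,Q)\|_{\cQ_{\alpha-\eta}}\lesssim\|K\|_\eta^2\|Q\|_{\cQ_\alpha}.
\]
If the norms of $K,\tilde K\in\cK_\eta^\circ$ and $Q,\tilde Q\in\cQ_\alpha$ are at most $M$, then
\[
\|\cI(K,Q)-\cI(\tilde K,\tilde Q)\|_{\cQ_{\alpha-\eta}}\lesssim M^2\big(\|K-\tilde K\|_\eta+\|Q-\tilde Q\|_{\cQ_\alpha}\big).
\]
\end{cor}

\begin{proof}
Proposition \ref{prop:K} gives $N_{\alpha-\eta}(K)\lesssim\|K\|_\eta$, and likewise for $\tilde K$ and $K-\tilde K$. Apply \eqref{eq:J} to \eqref{eq:incr} and use trilinearity.
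\end{proof}

Both the exponent and the range are optimal. For $K(t,r)=(t-r)^{-\eta}$ and $W(r)=\xi r^\alpha$, the process $X(t)$ is a nonzero multiple of $\xi t^{\alpha-\eta}$. For $\eta\ge\alpha$ this kernel is not admissible, by Example \ref{ex:mono}.

\subsection{Two dimensional variation}
For $\rho\ge1$ and an interval $A$, let
\[
V_\rho(Q;A)=\sup_{\cP,\cP'}\Big(\sum_{I\in\cP}\sum_{I'\in\cP'}\|Q(I\times I')\|^\rho\Big)^{1/\rho},
\]
where $\cP$ and $\cP'$ range over the partitions of $A$.

\begin{thm}\label{thm:var}
Let $0<\eta<\alpha$, $\rho\ge1$ and $q>\rho\alpha/(\alpha-\eta)$. Let $K\in\cK^\circ_\eta$ and $Q\in\cQ_\alpha$.
\begin{itemize}
\item[(i)] We have
\[
V_q(\cI(K,Q);[0,T])\lesssim T^{2(\alpha-\eta-\alpha\rho/q)}\,\|K\|_\eta^2\,\|Q\|_{\cQ_\alpha}^{1-\rho/q}\,V_\rho(Q;[0,T])^{\rho/q}.
\]
\item[(ii)] Suppose that $\alpha=1/(2\rho)$, $\|Q\|_{\cQ_\alpha}\le M$, and $V_\rho(Q;A)\le M|A|^{1/\rho}$ for all intervals $A$. Then, for all $s<t$,
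\[
V_q(\cI(K,Q);[s,t])\lesssim M\|K\|_\eta^2\,(t-s)^{2(\alpha-\eta)} .
\]
\end{itemize}
\end{thm}

\begin{proof}
Assume $\|K\|_\eta\le1$, and put $\gamma=\alpha(1-\rho/q)-\eta$ and $p=q(1-\eta)$. The hypothesis on $q$ says that $\gamma>0$. It also gives $p\ge1$, because $\alpha/(\alpha-\eta)\ge1/(1-\eta)$.

Let $\cP,\cP'$ be partitions of $[s,t]$ and put $h=t-s$. For $I=[u,v]$ write $a_{I,D}=\|c_D(k_v-k_u)\|$. By \eqref{eq:incr} and \eqref{eq:Bhaar},
\[
\|\cI(K,Q)(I\times I')\|\le\sum_{j,j'\ge-1}Z^{j,j'}_{I,I'},\qquad
Z^{j,j'}_{I,I'}=\sum_{D\in\Lambda_j}\sum_{D'\in\Lambda_{j'}}a_{I,D}\,\|Q_{D,D'}\|\,a_{I',D'} .
\]
By Minkowski's inequality it is enough to bound $\sum_{j,j'}\|Z^{j,j'}\|_q$, where $\|\cdot\|_q$ is the norm of $\ell^q(\cP\times\cP')$.

Fix two levels $j,j'$, with lengths $\ell,\ell'$. Jensen's inequality gives
\[
\big(Z^{j,j'}_{I,I'}\big)^q\le\Big(\sum_Da_{I,D}\Big)^{q-1}\Big(\sum_{D'}a_{I',D'}\Big)^{q-1}\sum_{D,D'}a_{I,D}\,a_{I',D'}\|Q_{D,D'}\|^q .
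\]
Insert \eqref{eq:row}, Proposition \ref{prop:K}(ii), and the bound $\|Q_{D,D'}\|\le4\|Q\|_{\cQ_\alpha}(\ell\ell')^\alpha$ raised to the power $q-\rho$. Summing over $I$ and $I'$, we obtain
\begin{equation}\label{eq:level}
\|Z^{j,j'}\|_q^q\lesssim(\ell\ell')^{\gamma q}\,\|Q\|_{\cQ_\alpha}^{q-\rho}\sum_{D,D'}\theta_D\,\theta'_{D'}\,\|Q_{D,D'}\|^\rho .
\end{equation}
Here $\theta_D=\sum_{I=[u,v]\in\cP}m_I^p(\omega_D(u)+\omega_D(v))$, and $\theta'_{D'}$ is defined in the same way from $\cP'$.

We next estimate these weights. Put $\bar\ell=\max(h,\ell)$ and $\Delta_D=\dist(D,[s,t])$. We have $m_I\le h/\bar\ell$. Since $\omega_D$ changes by at most a factor $4$ over a distance $\ell$, we also have $m_I(\omega_D(u)+\omega_D(v))\le8\ell^{-1}\int_I\omega_D$. Hence
\[
\theta_D\lesssim(h/\bar\ell)^{p-1}\,\ell^{-1}\int_s^t\omega_D\lesssim(h/\bar\ell)^{p-1}\min\Big(1,\frac h\ell\Big(1+\frac{\Delta_D}\ell\Big)^{-1-\eta}\Big).
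\]
This implies
\begin{equation}\label{eq:theta}
\theta_D\lesssim(h/\bar\ell)^p\,(1+\Delta_D/\bar\ell)^{-1-\eta}.
\end{equation}
For $\ell\ge h$ this is immediate. For $\ell<h$, use the first entry of the minimum when $\Delta_D\le h$, and the second together with $h\ell^\eta\le h^{1+\eta}$ when $\Delta_D>h$. The same bound holds for $\theta'_{D'}$, with $\bar\ell'=\max(h,\ell')$.

The halves of the intervals of a given level do not overlap. So for every interval $A\subset[0,T]$,
\begin{equation}\label{eq:Qrho}
\sum_{D\in\Lambda_j,\ D'\in\Lambda_{j'},\ D,D'\subset A}\|Q_{D,D'}\|^\rho\le4^\rho V_\rho(Q;A)^\rho .
\end{equation}
For (i), take $[s,t]=A=[0,T]$. The weights are bounded, and \eqref{eq:level} becomes
\[
\|Z^{j,j'}\|_q\lesssim(\ell\ell')^\gamma\|Q\|_{\cQ_\alpha}^{1-\rho/q}V_\rho(Q;[0,T])^{\rho/q}.
\]
The sum over the levels converges because $\gamma>0$, and (i) follows.

For (ii), assume $M=1$. Group the pairs $(D,D')$ according to the integers $n,n'\ge0$ with $2^n\le1+\Delta_D/\bar\ell<2^{n+1}$ and $2^{n'}\le1+\Delta_{D'}/\bar\ell'<2^{n'+1}$. The intervals of one group lie in a common interval $A$ with
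\[
|A|\lesssim\max(2^n\bar\ell,2^{n'}\bar\ell')\le2^{n+n'}\,\bar\ell\,\bar\ell'/h .
\]
By \eqref{eq:theta}, \eqref{eq:Qrho} and the assumption $V_\rho(Q;A)^\rho\le|A|$,
\[
\sum_{D,D'}\theta_D\,\theta'_{D'}\|Q_{D,D'}\|^\rho\lesssim h\Big(\frac{h^2}{\bar\ell\,\bar\ell'}\Big)^{p-1}\sum_{n,n'\ge0}2^{-(n+n')\eta}\lesssim h\Big(\frac{h^2}{\bar\ell\,\bar\ell'}\Big)^{p-1}.
\]
Inserting this in \eqref{eq:level} yields
\[
\sum_{j,j'}\|Z^{j,j'}\|_q\lesssim h^{1/q}\Big(\sum_j\ell^\gamma\,(h/\bar\ell)^{1-\eta-1/q}\Big)^2 .
\]
Now $\gamma=\alpha-\eta-1/(2q)$. Since $\alpha\le1/2$ and $q>1$, we have $0<\gamma<1-\eta-1/q$. The inner sum is therefore $\lesssim h^\gamma$, and $1/q+2\gamma=2(\alpha-\eta)$.
\end{proof}

\section{Applications}

\subsection{Rough path lift of Gaussian Volterra processes}
We use the following theorem of Friz and Victoir \cite{FV10}, \cite[Thms.~15.33, 15.34]{FVbook}. Let $X$ be a continuous centred Gaussian process in $\RR^d$ with independent components, and suppose that $V_q(Q_{X^i};[0,T])<\infty$ for all $i$ and some $q\in[1,2)$. Then, for $p>2q$, the lifts of the piecewise linear approximations of $X$ converge in probability, in the $p$-variation rough path metric, as the mesh tends to zero. The limit is the \emph{canonical lift} of $X$. If also $V_q(Q_{X^i};A)^q\le C|A|$ for all intervals $A$, it is a $1/p$-H\"older rough path. (For the passage between $V_q$ and controlled variation, which costs an arbitrarily small increase of $q$, see \cite{FV11}.)

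\begin{cor}\label{cor:lift}
Let $W$ be a Gaussian process in $\RR^d$ with independent components, and let $K\in\cK^\circ_\eta$ be diagonal, with $\eta>0$.
\begin{itemize}
\item[(i)] If every $Q_{W^i}$ lies in $\cQ_\alpha$ and has finite $\rho$-variation, and $\eta<\alpha(1-\rho/2)$, then $X$ has a canonical lift to a geometric $p$-rough path for every $p>2\rho\alpha/(\alpha-\eta)$.
\item[(ii)] If $V_\rho(Q_{W^i};A)\le C|A|^{1/\rho}$ for all $i$ and $A$, and $1/(2\rho)-\eta>1/4$, then the canonical lift exists and is H\"older continuous of every order below $1/(2\rho)-\eta$.
\end{itemize}
\end{cor}

\begin{proof}
In case (ii) put $\alpha=1/(2\rho)$. Then $Q_{W^i}\in\cQ_\alpha$ by the Cauchy--Schwarz inequality, and $\eta<\alpha(1-\rho/2)$, so the hypotheses of (i) hold. In both cases $\|W\|_{\alpha,2}<\infty$. By Theorem \ref{thm:holder} and Proposition \ref{prop:K}, $X$ is Gaussian with $\|X\|_{\alpha-\eta,2}<\infty$. It has a continuous version by Kolmogorov's criterion, and its components are independent.

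The condition on $\eta$ says that $\rho\alpha/(\alpha-\eta)<2$. Theorem \ref{thm:var}(i) thus allows us to apply the theorem of Friz and Victoir with any $q$ between these two numbers. In case (ii) such $q$ satisfy $2(\alpha-\eta)q>1$, so Theorem \ref{thm:var}(ii) gives $V_q(Q_{X^i};A)^q\le C'|A|$. Finally let $q$ decrease to $1/(2(\alpha-\eta))$.
\end{proof}

\begin{example}
Fractional Brownian motion with Hurst index $\beta\le1/2$ satisfies the variation bound in (ii) with $\rho=1/(2\beta)$ \cite{FV10,FV11}. Every diagonal kernel in $\cK^\circ_\eta$ with $\beta-\eta>1/4$ therefore produces a process with a canonical lift.

Next let $W=B\circ Z$, where $B$ is a Brownian motion in $\RR^d$ and $Z\ge0$ is a deterministic nondecreasing $\beta$-H\"older clock, $\beta\in(0,1]$. The clock may be singular. Then (i) applies with $\rho=1$ and $\alpha=\beta/2$, and the lift exists for $\eta<\beta/4$.
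\end{example}

\subsection{Optimality of the thresholds}
The strict inequalities in Theorem \ref{thm:var} and Corollary \ref{cor:lift} cannot be relaxed. The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop:sharp}
Let $T=1$, $0<\eta<\alpha$ and $1\le\rho<1/\alpha$. There are a Gaussian process $W$ in $\RR^2$ with independent components and a diagonal kernel $K\in\cK^\circ_\eta$ such that $\|W\|_{\alpha,2}<\infty$, $V_\rho(Q_{W^i};A)\lesssim|A|^{2\alpha}$ for all $A$, and the following hold.
\begin{itemize}
\item[(i)] $V_q(Q_{X^1};[0,1])=\infty$ for $1\le q\le\rho\alpha/(\alpha-\eta)$.
\item[(ii)] If $\eta\ge\alpha(1-\rho/2)$, then along a sequence of partitions with mesh tending to zero, the L\'evy areas of the piecewise linear approximations of $X$ tend to infinity in absolute value, almost surely.
\end{itemize}
\end{prop}

\begin{rem}
The choice $\alpha=1/(2\rho)$ is allowed, so Theorem \ref{thm:var}(ii) and Corollary \ref{cor:lift}(ii) are optimal as well. If $\rho\ge1/\alpha$, every $Q\in\cQ_\alpha$ has finite $\rho$-variation, and Corollary \ref{cor:endpoint} shows that $\cI(K,Q)$ has finite $1/(\alpha-\eta)$-variation. No smaller exponent works in general, as one sees from the proposition with variation exponents increasing to $1/\alpha$. The range of $q$ is thus determined for all $\rho\ge1$ and $0<\eta<\alpha<1$.
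\end{rem}

\appendix

\section{Auxiliary proof}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We first construct the noise. Put $\lambda=2^{-1/(\alpha\rho)}<1/2$ and consider the Cantor set in $[0,1]$ with ratio $\lambda$. It has $2^n$ basic intervals of generation $n\ge0$, each of length $\lambda^n$. From each such interval $E$ an open middle gap $G_E$ of length $g_n=(1-2\lambda)\lambda^n$ is removed. The associated Cantor function $\phi$ is nondecreasing, $\alpha\rho$-H\"older and constant on the gaps. It maps the basic intervals of generation $n$ onto the dyadic intervals of length $2^{-n}$.

Let $\Gamma(x)=x$ if $\rho=1$. If $\rho>1$, let $\Gamma$ be the Takagi--Landsberg function
\[
\Gamma(x)=\sum_{n\ge0}2^{-n/\rho}\dist(2^nx,\mathbb Z).
\]
In both cases $\Gamma$ is $1/\rho$-H\"older, and each dyadic interval $D$ has a half on which the increment of $\Gamma$ is at least $\frac12|D|^{1/\rho}$ in absolute value. For $\rho>1$ this follows from the identity $\Gamma(D_-)-\Gamma(D_+)=|D|^{1/\rho}$, to which only the term with $2^{-n}=|D|$ contributes.

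Put $F=\Gamma\circ\phi$ and $W=(\xi_1F,\xi_2F)$, with independent standard normal variables $\xi_1,\xi_2$. Then $|F(I)|^\rho\lesssim\phi(I)\lesssim|I|^{\alpha\rho}$ and $Q_{W^i}(I\times I')=F(I)F(I')$. Since $\phi(I)$ is additive in $I$, the stated bounds on $W$ follow.

We now construct the kernel. Let $E$ be a basic interval of generation $n$. Inside its left child, choose a basic interval $E'$ of generation $n+2$ with
\[
|F(E')|\ge\tfrac12\,2^{-(n+1)/\rho}\ge\tfrac14\lambda^{n\alpha}.
\]
Put $\chi_E(r)=(1-\dist(r,E')/g_{n+1})^+$. The gaps adjacent to $E'$ have length at least $g_{n+1}$. Hence $\chi_E$ equals $1$ on $E'$ and vanishes on the rest of the Cantor set, and $\int_0^\tau\chi_E\,dF=F(E')$ for $\tau\in G_E$.

Let $\psi=(\psi^1,\psi^2):\RR\to\RR^2$ be continuous and piecewise linear, vanish outside $(0,1)$, and run once counterclockwise around the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. Put $\psi_E(\tau)=\psi((\tau-\inf G_E)/g_n)$, and define $K=\operatorname{diag}(K^1,K^2)$ by
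\[
K^i(\tau,r)=\sum_{n\ge0}\ \sum_{E\text{ of generation }n}\lambda^{-n\eta}\,\psi_E^i(\tau)\,\chi_E(r),\qquad r<\tau .
\]
For each $\tau$ at most one term is nonzero, and $\tau-r\le2\lambda^n$ on the support of a term of generation $n$. The sum is thus locally finite and locally Lipschitz on $\{r<\tau\}$. Moreover
\[
|K^i|\lesssim(\tau-r)^{-\eta},\qquad|\partial_\tau K^i|+|\partial_rK^i|\lesssim(\tau-r)^{-1-\eta},
\]
the derivative bounds holding almost everywhere on each line parallel to the relevant axis. So $K\in\cK^\circ_\eta$.

The Volterra process is $X=(\xi_1x^1,\xi_2x^2)$, where $x$ vanishes on the Cantor set and
\[
x(\tau)=\lambda^{-n\eta}F(E')\,\psi_E(\tau)\qquad\text{for }\tau\in G_E .
\]
On each of the $2^n=\lambda^{-n\alpha\rho}$ gaps of generation $n$, the path $x$ therefore runs counterclockwise around a triangle with legs of length at least $\frac14\lambda^{n(\alpha-\eta)}$. The quantity $V_q(Q_{X^1};[0,1])$ is the square of the $q$-variation of $x^1$. The $q$-th power of this variation is at least
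\[
4^{-q}\sum_{n\ge0}\lambda^{n((\alpha-\eta)q-\alpha\rho)},
\]
which is infinite for $q\le\rho\alpha/(\alpha-\eta)$. This proves (i).

For (ii), let $\cP_N$ consist of the endpoints of the basic intervals of generation $N$, the break points of $\psi_E$ for all $E$ of generation less than $N$, and enough further points in the gaps of these generations to make the mesh at most $\lambda^N$. The piecewise linear interpolation of $x$ along $\cP_N$ equals $x$ on these gaps and vanishes elsewhere. The L\'evy area of the interpolation of $X$ over $[0,1]$ is thus $\xi_1\xi_2A_N$, where
\[
A_N=\frac12\sum_{n<N}\ \sum_{E\text{ of generation }n}\lambda^{-2n\eta}F(E')^2\ge\frac1{32}\sum_{n<N}\lambda^{n(2(\alpha-\eta)-\alpha\rho)} .
\]
If $\eta\ge\alpha(1-\rho/2)$, then $A_N\to\infty$. Since $\xi_1\xi_2\ne0$ almost surely, (ii) follows.
\end{proof}

\end{document}
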